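\documentclass[12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage{enumerate}
\usepackage[colorlinks,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmIntro}{Theorem}
\newtheorem*{corIntro}{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\Ab}{\mathcal{A}}
\newcommand{\Cb}{\mathcal{C}}
\newcommand{\Fb}{\mathcal{F}}
\newcommand{\Gb}{\mathcal{G}}
\newcommand{\Hb}{\mathcal{H}}
\newcommand{\Kb}{\mathcal{K}}
\newcommand{\Nb}{\mathcal{N}}
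\newcommand{\Ob}{\mathcal{O}}
\newcommand{\Kloc}{\mathbf{K}}
\newcommand{\Tw}{\mathrm{Tw}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\colim}{colim}

\title{Higher twists of $K$-theory from ordinary bundle gerbes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every twist of complex $K$-theory over a closed manifold $M$, including the higher ones, is the fiberwise $K$-theory of an ordinary $S^1$-bundle gerbe on a smooth fiber bundle $Y \to M$ with finite-dimensional fibers. Two such gerbes give the same twist if and only if they are related by open embeddings after a stabilization. Consequently, higher twisted $K$-theory is the $K$-theory of a continuous trace algebra, and the higher Dixmier-Douady classes can be computed from a curvature $3$-form. The main step is to show that $BGL_1(\Sigma^\infty_+\CP^\infty) \to BGL_1(KU)$ has a section. We also show that compact fibers do not suffice and that the result fails for local systems of higher rank.
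\end{abstract}
\maketitle

\section{Introduction}
Donovan and Karoubi defined twisted $K$-theory for torsion twists \cite{DK}, and Rosenberg extended it to all classes in $H^3(M,\Z)$ \cite{Ros}. We will call these twists \emph{ordinary}. They are represented by Murray's bundle gerbes \cite{Mur}, which are objects of differential geometry. A gerbe has connections, its curvature is a closed $3$-form $H$, the Chern character takes values in the cohomology of $d - H$ \cite{BCMMS, MS, AS2}, and there are push-forward maps \cite{CW}.

Homotopy theory provides many more twists. They are classified by
\[
	BGL_1(KU)\ \simeq\ K(\Z/2,1) \times BBU_\otimes\ \simeq\ K(\Z/2,1) \times K(\Z,3) \times BBSU_\otimes
\]
and have characteristic classes $\delta_k \in H^{2k+1}(M,\Q)$ for all $k \geq 1$. Atiyah and Segal left the last factor aside for want of a geometric approach \cite{AS1}. Pennig introduced gerbes with coefficients in a $C^*$-algebra in \cite{Pen11}, asked for geometric descriptions of the higher twists, and suggested the Cuntz algebra $\Ob_\infty$ as the coefficient algebra. Dadarlat and Pennig confirmed this suggestion by proving $B\Aut(\Ob_\infty \otimes \K) \simeq BGL_1(KU)$ \cite{DP1, DP2, Pen16}, and their theory now has equivariant versions \cite{EP, Kam}. Their model is a topological one: the fibers are simple and purely infinite, and the bundles carry no evident connections or curvature. Chern characters for higher twists have been obtained abstractly from rational homotopy theory \cite{BN} and concretely for twists pulled back from spheres \cite{MMS}.

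The present paper shows that ordinary gerbes on finite-dimensional manifolds already account for all twists. Let $Y \to M$ be a smooth fiber bundle and let $\Gb$ be a bundle gerbe on $Y$. Under mild conditions on the fibers we call $(Y,\Gb)$ a \emph{fibered gerbe} (definition \ref{def:fibered}). It is \emph{invertible} if the compactly supported twisted $K$-theory $K^*_c(Y_x,\Gb)$ of each fiber is infinite cyclic. In this case the $K$-theory spectra of the fibers form a twist $\tau(Y,\Gb)$ over $M$. The twist does not change if we multiply all fibers by a fixed invertible one, or enlarge them by open embeddings which preserve their $K$-theory. We call the resulting relation \emph{stable equivalence} (definition \ref{def:stable}). Our main result is the following (theorem \ref{thm:main}).

\begin{thmIntro}
For every closed connected manifold $M$ the map $\tau$ induces an isomorphism of groups
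\[
	\frac{\{\text{invertible fibered gerbes over } M\}}{\text{stable equivalence}}\ \simeq\ [M, BGL_1(KU)]\ .
\]
For every twist $\tau$ there are an open set $Y \subset M \times \R^m$, which is a smooth fiber bundle over $M$, and an ordinary bundle gerbe $\Gb$ on $Y$, such that
\[
	K^*_\tau(M)\ \simeq\ K^*_c(Y,\Gb)\ .
\]
\end{thmIntro}

In terms of coefficient algebras this says that all higher twists can be produced without leaving the class of type I algebras.

\begin{corIntro}
For every $d$ there is a separable continuous trace algebra $A_d$ with the $K$-theory of $\C$, such that every twist over a closed connected manifold of dimension at most $d$ comes from a locally trivial bundle with fiber $A_d$.
\end{corIntro}

The model also has a Chern-Weil theory. If $\tau(Y,\Gb)$ lies in $[M,BBU_\otimes]$ and $H$ is the curvature of $\Gb$, then the equation
\[
	(d - H)\,U = -\,\eta \wedge U
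\]
has a solution, in which $U \in \Omega_c(Y)$ generates the twisted cohomology of each fiber and $\eta$ is a closed odd form on $M$. Up to a universal sign, $\eta$ represents $\delta_1 + \delta_2 + \cdots$ (theorem \ref{thm:curvature}). Thus one $3$-form on $Y$ determines the classes of all degrees on $M$.

The proof starts from Snaith's theorem that $KU$ is obtained from the ring spectrum $R = \Sigma^\infty_+ \CP^\infty$ by inverting the Bott class \cite{Sna}. Its role for ordinary twists is explained in \cite{ABG}. Waldhausen's description of modules by retractive spaces \cite{Wal} and the fiber smoothing theorem of Casson and Gottlieb \cite{CG} turn local systems of \emph{finite} $R$-modules into fibered gerbes. Since $KU$ is not a finite $R$-module, the problem is to lift twists from $KU$ to $R$. Rationally there is no obstruction, because $R \to ku$ is a rational equivalence, a fact exploited by Ausoni and Rognes \cite{AR}. We solve the integral problem (theorem \ref{thm:section}).

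\begin{thmIntro}
The map of spaces $BGL_1(\Sigma^\infty_+ \CP^\infty) \to BGL_1(KU)$ has a section up to homotopy.
\end{thmIntro}

Without the delooping this is Segal's splitting of $Q\CP^\infty \to BU$ \cite{Seg}. For the \emph{additive} delooping it is due to Crabb \cite{Cra}. The multiplicative delooping needs an additional step. We construct a twist over the special unitary group with coefficients in the Witt vectors of $\overline{\mathbb F}_p$, which the Frobenius changes only by an ordinary twist. Over the $3$-connected cover it therefore descends to $\Z_p$. The power series we use inverts a form of the logarithm studied by Coleman \cite{Col} and Rezk \cite{Rez}. The $p$-adic equivalence between $BBSU_\oplus$ and $BBSU_\otimes$ behind the argument is due to Adams and Priddy \cite{AP}.

In the last section we show that two features of the main theorem are necessary. The fibers have to be non-compact, since $\delta_k = 0$ for $k \geq 2$ otherwise (theorem \ref{thm:compact}). Moreover, the analogous statement for local systems of free $KU$-modules of higher rank is false (theorem \ref{thm:rank}).

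\section{Preliminaries about twists and local systems}
This section fixes notation and collects known facts. Throughout, $M$ is a closed connected smooth manifold. We work in the $\infty$-categories of spaces and module spectra, so pushouts, colimits and fibers of such objects are homotopical. A \emph{local system} on a space $X$ is a functor on the $\infty$-groupoid $X$. A module over a ring spectrum is \emph{finite} if it is built from finitely many cells.

For an $E_\infty$-ring $A$ let $gl_1A$ be its spectrum of units and $sl_1A$ the connected cover of the latter. We have $(gl_1A)^0(X) = A^0(X)^\times$ and $\pi_j sl_1A = \pi_jA$ for $j > 0$. The group $(gl_1A)^1(X) = [X,BGL_1(A)]$ classifies local systems of $A$-modules with fiber $A$, with the smash product over $A$ as group law \cite{ABG}.

\begin{definition}
The group of \emph{twists} over $X$ is $\Tw(X) = [X, BGL_1(KU)]$. The twisted $K$-groups $K^*_\tau(X)$ are the homotopy groups of the spectrum of sections of the local system $\tau$.
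\end{definition}

Here $BSL_1(KU) = BBU_\otimes$. We will identify characteristic classes by means of the following standard lemma.

\begin{lemma}\label{lem:additive}
Let $E$ be a connected infinite loop space, $V$ a rational vector space and $j > 0$. A natural homomorphism $[X,E] \to H^j(X,V)$, defined on finite complexes or on closed connected manifolds, is determined by its values for $X = S^j$.
\end{lemma}
\begin{proof}
A connected finite complex is a homotopy retract of a closed connected manifold, namely the double of a regular neighborhood. So the two settings are equivalent. The transformation is given by a linear map $H_j(E,\Q) \to V$. Since it is additive, this map vanishes on Pontryagin products of classes of positive degree. But $H_*(E,\Q)$ is generated as an algebra by spherical classes.
\end{proof}

Let $\ell \colon gl_1KU \to \prod_{k \geq 1} \Sigma^{2k}H\Q$ be the rationalization, normalized so that the $k$th power of the Bott class is sent to $1$. By lemma \ref{lem:additive} we have
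\begin{equation}\label{eqn:logch}
	\ell(\xi) = \log \ch(\xi) \qquad \text{for } \xi \in 1 + \widetilde{K}^0(X)
\end{equation}
and connected finite $X$. The delooping of $\ell$ defines the rational \emph{Dixmier-Douady classes} $\delta_k \colon \Tw(X) \to H^{2k+1}(X,\Q)$, compare \cite{DP1}.

Put $P = K(\Z,3)$ and $R = \Sigma^\infty_+\CP^\infty$. The tensor product of line bundles makes $R$ an $E_\infty$-ring. Its homotopy groups are finitely generated. The tautological unit $x \in R^0(\CP^\infty)$ is an infinite loop map, that is, it comes from a map of spectra
\[
	\iota \colon \Sigma^2H\Z \to sl_1R\ .
\]
Let $\beta \in \pi_2R$ be the restriction of $x - 1$ to $S^2$. Then $\pi_*R \otimes \Q = \Q[\beta]$.

\begin{theorem}[Snaith \cite{Sna}, see also \cite{ABG}]\label{thm:Snaith}
There is a map of $E_\infty$-rings $\lambda \colon R \to KU$, which sends $x$ to the Hopf bundle and induces an equivalence $R[\beta^{-1}] \simeq KU$.
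\end{theorem}

For a map $h \colon F \to P$ let $R[F,h]$ be the colimit of the local system $F \to P \to BGL_1(R)$ defined by $\iota$. Its underlying spectrum is $\Sigma^\infty_+$ of the fiber of $h$. The construction preserves colimits of spaces over $P$, takes finite complexes to finite modules and satisfies
\[
	R[F \times F', h + h'] \simeq R[F,h] \wedge_R R[F',h']\ .
\]
The module $KU[F,h] = KU \wedge_R R[F,h]$ is the twisted $K$-homology of $F$. We omit $h$ if it is clear from the context, and we call $F$ \emph{acyclic} if $KU[F] = 0$.

\begin{example}\label{ex:acyclic}
Let $h_0 \colon S^3 \to P$ be the generator. Then $R[S^3,h_0]$ is the cofiber of $\beta \colon \Sigma^2R \to R$, so $S^3$ is acyclic. Hence $(B \times S^3, h + h_0)$ is acyclic for every $h \colon B \to P$.
\end{example}

Operator $K$-theory refines to a functor $K$ from the topologically enriched category of separable $C^*$-algebras to $KU$-modules, see \cite{Bun}. A locally trivial bundle $\Ab \to M$ of $C^*$-algebras therefore has a local system $\Kloc(\Ab)$ with fibers $K(\Ab_x)$. By a Mayer-Vietoris argument its spectrum of sections is $K(C(M,\Ab))$. For the fiber $\Ob_\infty \otimes \K$ this is the description of $K^*_\tau(M)$ given in \cite{DP2, Pen16}.

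A bundle gerbe $\Gb$ on a manifold $Y$ is classified up to stable isomorphism by a map $h \colon Y \to P$, and every map occurs \cite{Mur, BCMMS}. The same map classifies a bundle $\Kb$ of compact operators, and
\[
	K^*_c(Y,\Gb) = K_*(C_0(Y,\Kb))\ .
\]
With the appropriate sign convention for $h$, the local system $\Kloc(\Kb)$ is the composite $Y \to P \to BGL_1(R) \to BGL_1(KU)$. Indeed, maps $P \to BGL_1(KU)$ are determined up to homotopy by their effect on $\pi_3$ \cite{AGG}. We need Poincar\'e duality in the following form.

\begin{lemma}\label{lem:duality}
Let $Y \to M$ be a smooth fiber bundle whose fibers $Y_x$ are $m$-manifolds without boundary, and let $\Gb$ be a bundle gerbe on $Y$. A trivialization of the vertical tangent bundle induces an equivalence of local systems on $M$
\[
	\Sigma^{-m}KU[Y_x,h]\ \simeq\ K(C_0(Y_x,\Kb))\ ,
\]
which is natural for inclusions of open subbundles.
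\end{lemma}
\begin{proof}
Choose open embeddings $e_y \colon T_yY_x \to Y_x$ with $e_y(0) = y$ and derivative the identity at $0$, which depend smoothly on $y \in Y$. Identify $e_y^*\Kb$ with the constant bundle $\Kb_y$, continuously in $y$. Extension by zero gives a map of local systems
\[
	\colim_{y \in Y_x} K(C_0(T_yY_x) \otimes \Kb_y) \to K(C_0(Y_x,\Kb))\ .
\]
It is natural for open inclusions, because the choices form a contractible space. It is an equivalence if the fiber is a disc. Both sides satisfy Mayer-Vietoris and commute with increasing unions, so it is an equivalence for every fiber. The trivialization identifies the left hand side with $\Sigma^{-m}KU[Y_x,h]$.
\end{proof}

\section{Fibered gerbes}
We now define our geometric objects and determine which local systems they produce.

\begin{definition}\label{def:fibered}
A \emph{fibered gerbe} $(Y,\Gb)$ over $M$ consists of a smooth fiber bundle $\pi \colon Y \to M$ and a bundle gerbe $\Gb$ on $Y$. We require that the fiber $F$ is diffeomorphic to the interior of a compact manifold and that the vertical tangent bundle is trivializable.
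\end{definition}

Over a disc $V \subset M$ we have $Y|_V = V \times F$, and $\Kb$ is pulled back from $F$. The continuous trace algebras $C_0(Y_x,\Kb)$ therefore form a locally trivial bundle over $M$ with section algebra $C_0(Y,\Kb)$. We denote its local system by $\Kloc(Y,\Gb)$. By lemma \ref{lem:duality} the product $(Y \times_M Y', \Gb \otimes \Gb')$ of two fibered gerbes has the local system $\Kloc(Y,\Gb) \wedge_{KU} \Kloc(Y',\Gb')$.

\begin{definition}
A fibered gerbe is \emph{invertible} if $K^0_c(F,\Gb) \oplus K^1_c(F,\Gb) \simeq \Z$. It is \emph{even} if this group lies in degree $0$. In the invertible case either $\Kloc(Y,\Gb)$ or its desuspension has fiber $KU$. We denote the class of that local system by $\tau(Y,\Gb) \in \Tw(M)$.
\end{definition}

\begin{example}\label{ex:Fn}
For $Y = M$ we obtain the ordinary twists. Over a point, $\R^k$ is invertible. So is an open regular neighborhood $F_n$ of $S^3 \vee S^n$ in Euclidean space, with the gerbe given by $h_0$ on $S^3$ and the constant map on $S^n$. Indeed, $KU[F_n] \simeq \Sigma^nKU$ by example \ref{ex:acyclic}.
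\end{example}

\begin{definition}\label{def:stable}
A \emph{$K$-embedding} $(Y,\Gb) \to (Y',\Gb')$ is an open embedding $j \colon Y \to Y'$ over $M$ together with a stable isomorphism $\Gb \simeq j^*\Gb'$, such that extension by zero $K^*_c(Y_x,\Gb) \to K^*_c(Y'_x,\Gb')$ is bijective for all $x$. Two fibered gerbes $Y$ and $Y'$ are \emph{stably equivalent} if there are $K$-embeddings of fibered gerbes
\[
	Y \times C \longrightarrow Y'' \longleftarrow Y' \times C'\ ,
\]
where $C$ and $C'$ are invertible fibered gerbes over a point.
\end{definition}

It will follow from theorem \ref{thm:lattice} that this is an equivalence relation.

\subsection{Smoothing fibrations}
We use the open fiber smoothing theorem of Casson and Gottlieb \cite{CG}. It states that a fibration over $M$, whose fiber has the homotopy type of a finite complex, is fiber homotopy equivalent to a smooth fiber bundle, whose fiber is an open regular neighborhood of that complex in a Euclidean space.

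\begin{lemma}\label{lem:smoothing}\leavevmode
\begin{enumerate}[a)]
\item Let $E \to M$ be a fibration with homotopy finite fiber and let $h \colon E \to P$ be a map. Then $E$ is equivalent over $M \times P$ to a fibered gerbe whose total space is open in some $M \times \R^m$.
\item Let $Y$ and $Y'$ be fibered gerbes and let $f \colon Y \to Y'$ be a map of spaces over $M \times P$, which induces equivalences $KU[Y_x] \to KU[Y'_x]$. Then there is a $K$-embedding $Y \times \R^k \to Y' \times \R^{k'}$ for some $k, k'$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a), let $Y_0 \to M$ be the smooth bundle provided by \cite{CG}. Embed it properly into $M \times \R^m$ over $M$ and let $Y$ be a fiberwise open tubular neighborhood. Its vertical tangent bundle is trivial. Since $Y$ is a vector bundle over $Y_0$, it is a smooth fiber bundle over $M$, and its fiber is the interior of a compact manifold. Now choose a gerbe classified by $h$.

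For b), we may assume that $f$ is smooth and preserves fibers. The homotopy $h \simeq h' \circ f$ gives a stable isomorphism $\Gb \simeq f^*\Gb'$. Choose a proper embedding $e \colon Y \to \R^{k'}$. The normal bundle of $(f,e) \colon Y \to Y' \times \R^{k'}$ is stably trivial, because both vertical tangent bundles are trivial. For large $k'$ it is trivial. A fiberwise tubular neighborhood is then an open embedding $Y \times \R^k \to Y' \times \R^{k'}$ homotopic to $f$. It is a $K$-embedding by lemma \ref{lem:duality}.
\end{proof}

\subsection{Finite modules and retractive spaces}
Write $P$ as the union of connected finite subcomplexes $B_1 \subset B_2 \subset \cdots$. Let $\Cb_j$ be the $\infty$-category of spaces over and under $B_j$ which are obtained from $B_j$ by attaching finitely many cells. Let $\Cb_j \to \Cb_{j+1}$ be the pushout along $B_j \to B_{j+1}$, followed by the suspension over $B_{j+1}$. The functors
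\[
	\Phi_j(Z) = \Sigma^{-j} \cofib(R[B_j] \to R[Z])
\]
are compatible with these maps and take values in the $\infty$-category $\Cb$ of finite $R$-modules. The next lemma is a parametrized form of an observation of Waldhausen \cite{Wal}.

\begin{lemma}\label{lem:retractive}
The functors $\Phi_j$ induce an equivalence
\[
	\colim_j \Fun(M,\Cb_j) \simeq \Fun(M,\Cb)\ .
\]
\end{lemma}
\begin{proof}
Since $M$ is a finite complex, $\Fun(M,-)$ commutes with filtered colimits. So we may assume that $M$ is a point. Let $Z, Z' \in \Cb_j$. We compare the space of maps from $Z$ to $Z'$ in the colimit category with the space of maps $\Phi_j(Z) \to \Phi_j(Z')$. Both turn finite colimits in $Z$ into limits, so it suffices to treat $Z = B_j \sqcup \{pt\}$. Its image in $\Cb_{j+i}$ is $B_{j+i} \vee S^i$. The space of maps from there to the image of $Z'$ is $\Omega^i\Sigma^i T_i$, where $T_i$ is the fiber of $Z' \cup_{B_j} B_{j+i} \to B_{j+i}$. The colimit over $i$ is $\Omega^\infty\Sigma^\infty T$, where $T$ is the fiber of $Z' \cup_{B_j} P \to P$. Since
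\[
	\Sigma^\infty T \simeq \cofib(R[P] \to R[Z' \cup_{B_j} P]) \simeq \cofib(R[B_j] \to R[Z'])\ ,
\]
this is the space of maps from $\Phi_j(Z) = \Sigma^{-j}R$ to $\Phi_j(Z')$. Hence the functor is fully faithful. Its essential image contains all $\Sigma^{-j}R$ and is closed under finite colimits, so it is all of $\Cb$.
\end{proof}

For $Z \in \Cb_j$ we put $Z^+ = Z \cup_{B_j} (B_j \times S^3)$ and map $B_j \times S^3$ to $P$ as in example \ref{ex:acyclic}. This is a homotopy finite space over $P$. Since $B_j \times S^3$ is acyclic, there is a natural equivalence
\begin{equation}\label{eqn:plus}
	KU[Z^+]\ \simeq\ \Sigma^j KU \wedge_R \Phi_j(Z)\ .
\end{equation}

\begin{theorem}\label{thm:lattice}\leavevmode
\begin{enumerate}[a)]
\item A local system of $KU$-modules on $M$ is of the form $\Kloc(Y,\Gb)$ if and only if it is of the form $KU \wedge_R N$ for a local system $N$ of finite $R$-modules. In this case $Y$ can be chosen open in some $M \times \R^m$.
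\item These local systems are closed under shifts and cofibers.
\item Two fibered gerbes are stably equivalent if and only if their local systems are equivalent up to a shift.
\end{enumerate}
\end{theorem}
\begin{proof}
One direction of a) is lemma \ref{lem:duality}. Conversely, given $N$, lemma \ref{lem:retractive} provides $Z \in \Fun(M,\Cb_j)$ with $\Phi_j(Z) \simeq N$. The spaces $Z_x^+$ are the fibers of a fibration over $M$, whose total space maps to $P$. Apply lemma \ref{lem:smoothing}\,a) to it. By (\ref{eqn:plus}) and lemma \ref{lem:duality} the local system of the resulting fibered gerbe is a shift of $KU \wedge_R N$. Even shifts do not matter by Bott periodicity, and an odd shift is removed by taking the product with $\R$.

Now let $N$ and $N'$ be local systems of finite $R$-modules. By theorem \ref{thm:Snaith} we have $KU \wedge_R N' = \colim_i \Sigma^{-2i}N'$. Since $M$ and the fibers of $N$ are finite, maps out of $N$ commute with this colimit. Therefore:
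\begin{itemize}
\item[$(*)$] Every map $KU \wedge_R N \to KU \wedge_R N'$ is induced, after multiplication by some $\beta^i$, by a map $\Sigma^{2i}N \to N'$.
\end{itemize}
This implies b).

In c) it is clear that stably equivalent fibered gerbes have the same local system up to a shift. For the converse, let $N_x = R[Y_x]$ and $N'_x = R[Y'_x]$. By $(*)$ there are $k \geq 0$ and a map $\varphi \colon \Sigma^kN \to N'$, such that $KU \wedge_R \varphi$ is an equivalence. The spaces $Y$ and $Y'$ are homotopy finite, so their maps to $P$ factor through some $B_j$. For a finite subcomplex $B \supset B_j$ let
\[
	S^n_B(Y)_x = (Y_x \times S^n) \cup_{Y_x} B
\]
be the $n$-fold suspension of $Y_x \sqcup B$ over $B$. By lemma \ref{lem:retractive}, if $n$ is large and $B = B_{j+n}$, then $\varphi$ is induced by a map $S^{n+k}_B(Y) \to S^n_B(Y')$. By (\ref{eqn:plus}) the map
\[
	S^{n+k}_B(Y)^+ \to S^n_B(Y')^+
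\]
is an equivalence on the twisted $K$-homology of each fiber. The same is true for the map
\[
	Y_x \times (S^3 \vee S^{n+k}) \to S^{n+k}_B(Y)_x^+\ ,
\]
because it is a pushout of the map $Y_x \times S^3 \to B \times S^3$ between acyclic spaces. This also applies to $Y'$. We obtain maps over $M \times P$
\[
	Y \times F_{n+k} \longrightarrow S^n_B(Y')^+ \longleftarrow Y' \times F_n\ ,
\]
which are equivalences on fiberwise twisted $K$-homology, with $F_n$ as in example \ref{ex:Fn}. By lemma \ref{lem:smoothing} we can replace the middle term by a fibered gerbe and both maps by $K$-embeddings, after taking products with Euclidean spaces.
\end{proof}

\section{Lifting twists to the spherical group ring}
By theorem \ref{thm:lattice} a twist comes from a fibered gerbe if it lifts to $BGL_1(R)$. In this section we prove that it always does. We work one prime at a time.

Fix a prime $p$. Let $W$ be the ring of Witt vectors of $\overline{\mathbb F}_p$ and $\sigma$ its Frobenius automorphism. There is an exact sequence
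\begin{equation}\label{eqn:AS}
	0 \to \Z_p \to W \xrightarrow{\ \sigma - 1\ } W \to 0\ .
\end{equation}
Let $\mathbb S_W$ be the ring of spherical Witt vectors \cite[Example 5.2.7]{Lur}. This is an $E_\infty$-ring with $\pi_0 = W$, whose underlying spectrum is the $p$-completion of a wedge of copies of the sphere spectrum. The Frobenius lifts to an $E_\infty$-automorphism $\sigma$ of $\mathbb S_W$. For $A = R$ or $A = KU$ let $A_p$ and $A_W$ be the $p$-completions of $A$ and $A \wedge \mathbb S_W$. As the groups $\pi_jA$ are finitely generated, we have $\pi_jA_p = \pi_jA \otimes \Z_p$ and $\pi_jA_W = \pi_jA \otimes W$.

\begin{lemma}\label{lem:descent}
There is a fiber sequence of spectra
\[
	sl_1R_p \to sl_1R_W \xrightarrow{\ \sigma - 1\ } sl_1R_W\ .
\]
\end{lemma}
\begin{proof}
Since $\sigma$ is an automorphism of $R_W$ as an $R_p$-algebra, the composite is nullhomotopic. On $\pi_j$ for $j > 0$ the sequence is (\ref{eqn:AS}) tensored with $\pi_jR$. This is short exact, since $W$ is torsion free.
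\end{proof}

Choose $a \in W$ with $a - \sigma(a) = 1$. Define $g \in 1 + t\,W[1/p][[t]]$ by
\begin{equation}\label{eqn:g}
	\log g = a z + \sum_{n \geq 2} \frac{1}{1 - p^{n-1}}\, \frac{z^n}{n!}\ , \qquad z = \log(1+t)\ .
\end{equation}
We let $\sigma$ act on power series through their coefficients.

\begin{lemma}\label{lem:Dwork}
The series $g$ has coefficients in $W$, and $\sigma(g) = (1+t)^{-1}g$.
\end{lemma}
\begin{proof}
The second claim follows from $\sigma(\log g) - \log g = -z$. For the first we adapt the proof of Dwork's lemma. Let $\phi$ be the ring endomorphism which acts as $\sigma$ on coefficients and sends $t$ to $(1+t)^p - 1$, so that $\phi(z) = pz$. Then
\[
	p \log g - \phi(\log g) = pz + p\sum_{n \geq 2} \frac{z^n}{n!} = pt\ .
\]
Hence $g^p = \phi(g)\,e^{pt}$. Note that $e^{pt} \in 1 + pt\,\Z_p[[t]]$, also for $p = 2$.

Write $g = \sum a_nt^n$. We have $a_1 = a \in W$. Let $n \geq 2$ and assume that $f = \sum_{i < n} a_it^i$ has coefficients in $W$. Modulo $t^{n+1}$ we have
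\[
	g^p \equiv f^p + p\,a_nt^n\ , \qquad \phi(g) \equiv \phi(f) + p^n\sigma(a_n)t^n\ .
\]
So $p\,a_n - p^n\sigma(a_n)$ is the coefficient of $t^n$ in $\phi(f)e^{pt} - f^p$. This series is divisible by $p$, because $\phi(f) \equiv f^p$ modulo $p$. Thus $a_n - p^{n-1}\sigma(a_n) \in W$. Since $n \geq 2$, this element has the same valuation as $a_n$.
\end{proof}

\begin{lemma}\label{lem:padic}
For every finite complex $X$ the map
\[
	\lambda \colon [X, BSL_1(R_p)] \to [X, BSL_1(KU_p)]
\]
is surjective.
\end{lemma}
\begin{proof}
Choose $N \geq 2$ with $\dim X \leq 2N$. The space $\CP^N$ is covered by $N+1$ contractible open sets, so $(x-1)^{N+1} = 0$ in $R^0(\CP^N)$. By lemma \ref{lem:Dwork} we may substitute $t = x - 1$ into $g$. This gives a unit in $R_W^0(\CP^N)$ with value $1$ at the base point, hence a class
\[
	\gamma \in (sl_1R_W)^0(\CP^N)\ .
\]
The quotient of $\sigma(\gamma)$ by $\gamma$ is $x^{-1}$. In additive notation this reads
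\begin{equation}\label{eqn:defect}
	(\sigma - 1)\gamma = -\iota_*(z)\ ,
\end{equation}
where $z$ now denotes the generator of $H^2(\CP^N,\Z)$.

By a theorem of James \cite{Jam}, see also \cite{Mil}, the reflection map $\Sigma(\CP^N_+) \to U(N+1)$ has a stable left inverse. Restricting it to the special unitary group and projecting to $\Sigma\CP^N$ we get a map
\[
	r \colon \Sigma^\infty SU(N+1) \to \Sigma^\infty\Sigma\CP^N\ .
\]
Let $1 \leq n \leq N$ and let $s_n$ generate $\pi_{2n+1}SU(N+1) \simeq \Z$. By Bott's theorem \cite{Bott} the Hurewicz image of $s_n$ in $U(N+1)$ is $\pm n!$ times the primitive generator, which is the image of $\Sigma[\CP^n]$ under the reflection map. Hence $r \circ s_n$ has Hurewicz image $\pm n!\,\Sigma[\CP^n]$.

Let $V$ be the $3$-connected cover of $SU(N+1)$ and let $G \in (sl_1R_W)^1(V)$ be the pullback of $r^*(\Sigma\gamma)$. By (\ref{eqn:defect}) the class $(\sigma - 1)G$ lies in the image of $H^3(V,\Z) = 0$. By lemma \ref{lem:descent}, $G$ is therefore the image of a class
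\[
	G_0 \in (sl_1R_p)^1(V) = [V, BSL_1(R_p)]\ .
\]

We compute $\lambda \circ G_0$ on $\pi_{2n+1}V = \Z\,s_n$ for $2 \leq n \leq N$. As $\Z_p \to W$ is injective, we may use $\lambda \circ G$ instead. Formula (\ref{eqn:logch}) holds for $KU_W$ by the same argument, with coefficients in $W[1/p]$. Since $\ch(\lambda(x)) = e^z$, the class $\ell(\lambda\gamma)$ is the series (\ref{eqn:g}). The map $\ell$ is stable, so $s_n$ is sent to
\[
	\pm n!\,\langle \ell(\lambda\gamma), [\CP^n] \rangle = \pm\frac{1}{1 - p^{n-1}}\ \in\ \Z_p = \pi_{2n+1}BSL_1(KU_p)\ .
\]
This is a unit.

The sum of $G_0$ and the delooping of $\iota$ is a map $V \times P \to BSL_1(R_p)$. Its target is simply connected and $p$-complete, so it extends over the $p$-completion of $V \times P$. Consider
\[
	(V \times P)^\wedge_p \to BSL_1(R_p) \to BSL_1(KU_p)\ .
\]
In degrees $j \leq 2N+1$ the outer spaces have homotopy groups $\Z_p$ for odd $j \geq 3$ and $0$ otherwise. The composite is bijective on $\pi_3$, since $\lambda(\beta)$ is the Bott class, and in the other degrees of this range by the computation above. So every map from $X$ to $BSL_1(KU_p)$ lifts to the first space, and hence to the second.
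\end{proof}

\begin{theorem}\label{thm:section}
The map $BGL_1(R) \to BGL_1(KU)$ has a section up to homotopy.
\end{theorem}
\begin{proof}
Let $X$ be a finite complex. Then $(sl_1R)^1(X) \to (sl_1KU)^1(X)$ is a homomorphism of finitely generated abelian groups. For $A = R$ and $A = KU$ the map $sl_1A \to sl_1A_p$ is a $p$-completion. So the tensor product of this homomorphism with $\Z_p$ is the map of lemma \ref{lem:padic}. It is surjective for all $p$, and therefore the homomorphism itself is surjective.

The quotient of $\Tw(X)$ by the image of $(sl_1KU)^1(X)$ embeds into $H^1(X,\Z/2)$. Every class in this group is realized by the stable spherical fibration of a real line bundle, and spherical fibrations define elements of $[X,BGL_1(R)]$. Thus all twists over $X$ lift.

Let $f$ be the fiber of $gl_1R \to gl_1KU$. Its homotopy groups are finite, since $\pi_*R \otimes \Q = \Q[\beta]$. The obstruction to a section lies in $f^2(BGL_1(KU))$. The space $BGL_1(KU)$ has a CW model with finite skeleta $X_n$, and we have shown that the obstruction vanishes on each of them. The groups $f^1(X_n)$ are finite, so their $\lim^1$ is zero and the obstruction vanishes.
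\end{proof}

\begin{remark}
The Witt vectors cannot be replaced by $\Z_p$ in this argument. For example, let $p = 2$ and $g = 1 + a_1t + a_2t^2 + \cdots$. The coefficient of $z^2/2$ in $\log g$ is $a_1 - a_1^2 + 2a_2$, which is never a unit if $a_1, a_2 \in \Z_2$.
\end{remark}

\section{Higher twisted $K$-theory via bundle gerbes}
We can now combine the last two sections.

\begin{theorem}\label{thm:main}
The map $(Y,\Gb) \mapsto \tau(Y,\Gb)$ is a bijection from the stable equivalence classes of invertible fibered gerbes over $M$ onto $\Tw(M)$, which takes products to sums. Every twist $\tau$ has an even representative with $Y$ open in some $M \times \R^m$, whose fiber $(F,\Gb|_F)$ depends only on $\dim M$. For every even representative we have
\[
	K^*_\tau(M)\ \simeq\ K^*_c(Y,\Gb)\ .
\]
\end{theorem}
\begin{proof}
The map is well-defined and injective by theorem \ref{thm:lattice}\,c), and we have already seen that it is multiplicative. By theorem \ref{thm:section} every twist is of the form $KU \wedge_R N$ for a local system $N$ with fiber $R$. So it has an even representative inside some $M \times \R^m$ by theorem \ref{thm:lattice}\,a). The spectrum of sections of $\Kloc(Y,\Gb)$ is $K(C_0(Y,\Kb))$, which gives the last assertion.

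For the statement about the fiber let $d = \dim M$. A finite $d$-skeleton of $BGL_1(KU)$ is a homotopy retract of a closed connected manifold $M_d$. The retraction defines a twist over $M_d$, and every twist over $M$ is its pullback along a smooth map. Choose a representative over $M_d$ and pull it back.
\end{proof}

\begin{corollary}\label{cor:algebra}
For every $d$ there is a stable separable continuous trace algebra $A_d$ with $K_0(A_d) = \Z$ and $K_1(A_d) = 0$, whose spectrum is an open subset of a Euclidean space, such that
\[
	\check{H}^1(M,\Aut(A_d)) \to \Tw(M) \quad ; \quad [\Ab] \mapsto [\Kloc(\Ab)]
\]
is surjective whenever $\dim M \leq d$.
\end{corollary}
\begin{proof}
Take $A_d = C_0(F,\Kb)$, where $F$ is the fiber over $M_d$ from the last proof.
\end{proof}

\begin{example}
Let $M = S^{2k+1}$ with $k \geq 1$. The generator of $\Tw(M) \simeq \Z$ corresponds to $\beta^k \in \pi_{2k}R$. The class $\beta$, and hence $\beta^k$, lifts along the ring map $\Sigma^\infty_+\Omega S^3 \to R$. The self-maps of $S^3 \vee S^n$ over and under $S^3$ form the space $\Omega^n\Sigma^n(\Omega S^3_+)$. For large $n$ the lift of $\beta^k$ is therefore the clutching function of a fibration over $M$ with fiber $S^3 \vee S^n$. Since $S^3$ is already acyclic, the generator is represented by a fibered gerbe with fiber of this homotopy type.
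\end{example}

\begin{example}
In the last section of \cite{Pen11}, $K$-theory with $\Z/(n-1)$-coefficients is twisted by the bundle $\Ob_E$ of Cuntz algebras associated to a hermitian vector bundle $E$ of rank $n \geq 2$. It is the quotient of a bundle of Cuntz-Toeplitz algebras by the compact operators on the Fock bundle of $E$. The local systems of these two bundles are trivialized by the unit and by the vacuum projection. By theorem \ref{thm:lattice}\,b), $\Kloc(\Ob_E)$ comes from a fibered gerbe. By theorem \ref{thm:main} so does its product with any higher twist.
\end{example}

\subsection{Curvature and the Chern character}
Let $(Y,\Gb)$ be an invertible fibered gerbe whose twist lies in $[M,BBU_\otimes]$. Choose a connection and a curving on $\Gb$ with suitably normalized curvature $H \in \Omega^3(Y)$, and put $D = d - H$. The Chern character for ordinary twists is a natural isomorphism from $K^*_c(Y,\Gb) \otimes \R$ to the cohomology of the $\Z/2$-graded complex $(\Omega_c(Y),D)$. It is a module map over the untwisted Chern character \cite{MS, AS2, CMW}. Applied to the fibers, it shows that the groups $H^*(\Omega_c(Y_x),D)$ form a trivial real line bundle $\H% 
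b$ over $M$. We suppress $\pi^*$ when we multiply forms on $Y$ by forms on $M$.

\begin{theorem}\label{thm:curvature}
There are a form $U \in \Omega_c(Y)$ of pure parity and a closed odd form $\eta \in \Omega(M)$, such that
\[
	DU = -\,\eta \wedge U
\]
and $U$ restricts to a generator of $H^*(\Omega_c(Y_x),D)$ for every $x$. For each such pair we have $[\eta] = \pm\sum_k \delta_k(\tau(Y,\Gb))$ with a universal sign, and
\begin{equation}\label{eqn:thom}
	(\Omega(M), d - \eta) \to (\Omega_c(Y),D) \quad ; \quad \omega \mapsto \omega \wedge U
\end{equation}
is a quasi-isomorphism. In particular, the Chern character of $\Gb$ induces an isomorphism $K^*_\tau(M) \otimes \R \simeq H^*(\Omega(M), d - \eta)$.
\end{theorem}
\begin{proof}
Let $\Fb^q \subset \Omega_c(Y)$ be the span of the multiples of $q$-forms on $M$. On $\Fb^q/\Fb^{q+1}$ the operator $D$ is the twisted differential along the fibers, and its cohomology is $\Omega^q(M,\Hb)$. Indeed, this is a complex of $C^\infty(M)$-modules, so the claim is local on $M$. Over a disc we have $H = H_F + dB$ for a form $H_F$ on the fiber, and conjugation by $e^B$ makes the differential independent of the base point. The claim then follows from the Poincar\'e lemma with parameters and the Mayer-Vietoris sequences of a finite good cover of $F$.

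Start with $\eta = 0$ and a form $U$ which represents a nowhere vanishing section of $\Hb$. Suppose inductively that $q \geq 1$, that $\eta$ is odd with components of degree less than $q$, and that $\rho = DU + \eta U$ lies in $\Fb^q$. As $\eta^2 = 0$, we have
\[
	D\rho = d\eta\, U - \eta\rho\ , \qquad \eta\rho \in \Fb^{q+1}\ .
\]
If $d\eta$ had a lowest non-zero component, of degree $i \leq q$, then the product of this component with $U$ would be a boundary in $\Fb^i/\Fb^{i+1}$. This contradicts the choice of $U$. So $d\eta = 0$, and $\rho$ is a cocycle in $\Fb^q/\Fb^{q+1}$. Hence
\[
	\rho \equiv -\eta_qU + D\theta \mod \Fb^{q+1}
\]
with $\eta_q \in \Omega^q(M)$ and $\theta \in \Fb^q$ of the same parity as $U$. For parity reasons $\eta_q = 0$ if $q$ is even. Replacing $U$ by $U - \theta$ and $\eta$ by $\eta + \eta_q$ moves $\rho$ into $\Fb^{q+1}$. Once $q > \dim M$, we have $\rho = 0$ and $d\eta = 0$.

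For any solution $(U,\eta)$ the map (\ref{eqn:thom}) is a chain map. It is a quasi-isomorphism on the subquotients of a finite filtration, hence a quasi-isomorphism. Let $(U',\eta')$ be a second solution. In the same way, multiplication by $U$ is a quasi-isomorphism
\[
	(\Omega(M), d - \eta + \eta') \to (\Omega_c(Y), D + \eta')\ .
\]
The cocycle $U'$ corresponds to an even form $\omega$ with $d\omega = (\eta - \eta')\omega$, whose component of degree $0$ vanishes nowhere. Therefore $\eta - \eta' = d\log(\pm\omega)$, and $[\eta]$ does not depend on the solution.

The class $[\eta]$ does not depend on $H$ either, since a change of $H$ by $dB$ is compensated by multiplying $U$ by $e^B$. Solutions can be pulled back along smooth maps of the base, multiplied on products, and extended by zero along $K$-embeddings. So by theorem \ref{thm:main} the class $[\eta]$ defines a natural homomorphism $[M,BBU_\otimes] \to H^{\rm odd}(M,\R)$.

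By lemma \ref{lem:additive} it remains to compute it for $M = S^{2k+1}$ with $k \geq 1$. Over the two closed hemispheres choose twisted $K$-classes $u_\pm$ on $Y$, which generate the $K$-theory of each fiber and agree at a point of the equator. Over the equator $u_+ = \xi u_-$, where $\xi \in 1 + \widetilde K^0(S^{2k})$ is the clutching class of $\tau$. Write $\eta = db_\pm$ on the hemispheres, with $b_\pm$ even of positive degree. By (\ref{eqn:thom}) for the hemispheres, $\ch(u_\pm) = c\,[e^{b_\pm}U]$ with a common constant $c \neq 0$. Restricting to the equator gives $\log\ch(\xi) = [b_+ - b_-]$. So $[\eta]$ is the Mayer-Vietoris boundary of $\ell(\xi)$, which is $\delta_k(\tau)$ up to a universal sign.
\end{proof}

\subsection{Compact fibers and other coefficients}
The limits of theorem \ref{thm:main} are detected by algebraic $K$-theory. A local system $\Nb$ of finite $KU$-modules on $M$ has a class in $K^{\rm alg}(KU)^0(M)$. We apply the Dennis trace $K^{\rm alg}(KU) \to THH(KU_\Q)$, which is a map of ring spectra. The following standard facts about it are also used in \cite{AR}. The ring $\pi_*THH(KU_\Q)$ is free over $\Q[\beta^{\pm 1}]$ on $1$ and $\varepsilon = \beta^{-1}d\beta$, where $d$ is Connes' operator and $\varepsilon^2 = 0$. A local system of rank one over a suspension with clutching unit $u$ has reduced trace $\pm u^{-1}du$. We write
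\[
	\tr(\Nb) = a(\Nb) + \sum_{k \geq 0} b_k(\Nb)\,\beta^k\varepsilon\ , \qquad b_k(\Nb) \in H^{2k+1}(M,\Q)\ ,
\]
where $a(\Nb)$ does not involve $\varepsilon$.

For a twist $\tau$ the class $a(\tau)$ is invertible, and $a(\tau)^{-1}\sum_k b_k(\tau)\beta^k$ is additive in $\tau$. Since $d(\beta^k) = k\beta^k\varepsilon$, lemma \ref{lem:additive} gives
\begin{equation}\label{eqn:trace}
	a(\tau)^{-1}\sum_{k} b_k(\tau)\,\beta^k = \pm\sum_{k \geq 1} k\,\delta_k(\tau)\,\beta^k\ .
\end{equation}
In particular, the universal ordinary twist has trace $1 \pm h\beta\varepsilon$, where $h$ generates $H^3(P,\Z)$. Here we use that $P$ is rationally a $3$-sphere.

\begin{theorem}\label{thm:compact}
Let $(Y,\Gb)$ be an invertible fibered gerbe. Suppose that $Y$ is the fiberwise interior of a smooth bundle of compact manifolds with possibly empty boundary. Then $\delta_k(\tau(Y,\Gb)) = 0$ for all $k \geq 2$.
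\end{theorem}
\begin{proof}
We use the smooth index theorem of Dwyer, Weiss and Williams \cite{DWW}. It states that the parametrized $A$-theory Euler characteristic of a smooth bundle of compact manifolds is the image of its Becker-Gottlieb transfer $\mathrm{trf}$ under the unit map. Push this identity forward along $h \colon Y \to P$ and use $A(P) = K^{\rm alg}(R)$. It then says that the class of the local system $R[Y_x,h]$ is the pullback along $\mathrm{trf} \colon \Sigma^\infty_+M \to \Sigma^\infty_+Y$ of the class of $Y \to P \to BGL_1(R)$. Consequently
\[
	\tr(KU[Y_x,h]) = \mathrm{trf}^*(1 \pm h\beta\varepsilon) = \chi(F) \pm \mathrm{trf}^*(h)\,\beta\varepsilon\ .
\]
By lemma \ref{lem:duality} the left hand side is $\pm\tr(\tau(Y,\Gb))$. So $a(\tau)$ is a constant and $b_k(\tau) = 0$ for $k \neq 1$. The claim follows from (\ref{eqn:trace}).
\end{proof}

Thus the higher Dixmier-Douady classes of a fibered gerbe are obstructions to adding a boundary to all of its fibers at once, although each single fiber admits one.

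\begin{theorem}\label{thm:rank}
There are a closed $3$-manifold $M$ and a local system of free $KU$-modules of finite rank on $M$, which is not of the form $\Kloc(Y,\Gb)$.
\end{theorem}
\begin{proof}
By theorem \ref{thm:lattice}\,a) the trace of $\Kloc(Y,\Gb)$ factors through $THH(R) = \Sigma^\infty_+LP$, where $LP \simeq P \times \CP^\infty$ is the free loop space. So $b_1(\Kloc(Y,\Gb))$ is the pullback of a fixed class in $H^3(LP,\Q) \simeq \Q$ along a stable map. The trace of the ordinary twist $h_0$ is given by the constant loops $S^3 \to P \to LP$, and it has $b_1 = \pm 1$. Hence the fixed class is an integral generator, and $b_1(\Kloc(Y,\Gb))$ is always integral.

On the other hand, Ausoni, Dundas and Rognes proved that the class of $h_0$ in $K_3^{\rm alg}(ku)$ is twice another class modulo torsion \cite{ADR}. On the Hurewicz image of that class in
\[
	H_3(BGL_\infty(ku)^+) = \colim_n H_3(BGL_n(ku))
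\]
the class $b_1$ takes the value $\pm\frac12$. Represent this homology class by a map from a closed connected oriented $3$-manifold to some $BGL_n(ku)$. The associated local system of $KU$-modules has non-integral $b_1$.
\end{proof}

Our construction gives no useful bound on the dimension of the fibers, and it would be interesting to know the smallest dimension needed for a given twist. Two further questions are whether the higher twists of $KO$-theory arise in the same way from Real gerbes, and whether the equivariant twists of \cite{EP} arise from equivariant gerbes on finite-dimensional manifolds.

\end{document}
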